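\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{re-main-a}{Theorem~\ref{thm:main}(a)}
\newtheorem*{re-main-b}{Theorem~\ref{thm:main}(b)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sm}{\mathrm{SM}}
\newcommand{\vrm}[2]{\mathrm{VR}^m(#1;#2)}

\begin{document}

\title{Sign changes, Borsuk--Ulam theorems, and metric thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Bush, and Frick proved that an odd continuous map $S^1\to\R^{2k+1}$ has a vanishing weighted average on a set of diameter at most $\frac{2\pi k}{2k+1}$, and that this bound is optimal.
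Crabb gave a short proof of the first assertion.
We give a short proof of the second: a set of smaller diameter alternates with its antipode so few times that one product of sines separates them.
We also derive the versions for higher-dimensional spheres from a determinant and a dimension count.
Finally, counting alternations yields a short proof that the metric thickenings of the circle have the homotopy types of odd-dimensional spheres.
\end{abstract}

\maketitle

\section{Introduction}

An odd map from a sphere to a Euclidean space of larger dimension need not vanish.
It does, however, have a vanishing weighted average on some set of diameter less than $\pi$.
Adams, Bush, and Frick~\cite{ABF} found the optimal diameter for maps from the circle, and connected this question to trigonometric polynomials and to spaces of probability measures.

In this note we give simpler proofs of their results.
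We state each result below and say which part of its proof is new.

\subsection*{The sharp Borsuk--Ulam theorem for the circle.}

The \emph{symmetric moment curve} of Barvinok and Novik~\cite{BN} is the odd map $S^1\to\R^{2k}$ given by
\[\sm_{2k}(t)=\bigl(\cos t,\sin t,\cos 3t,\sin 3t,\ldots,\cos(2k-1)t,\sin(2k-1)t\bigr).\]
Following Crabb~\cite[Theorem~1.1]{Crabb}, we state the main theorem together with its optimality.

\begin{theorem}[{\cite[Theorems~1 and~5]{ABF}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $k\ge0$. For every odd continuous $f\colon S^1\to\R^{2k+1}$, some $X\subseteq S^1$ satisfies $\diam(X)\le\frac{2\pi k}{2k+1}$ and $\vec0\in\conv(f(X))$.
\item[(b)] Let $k\ge1$. If $X\subseteq S^1$ and $\diam(X)<\frac{2\pi k}{2k+1}$, then $\vec0\notin\conv(\sm_{2k}(X))$.
\end{enumerate}
\end{theorem}

Since $\R^{2k}\subseteq\R^{2k+1}$, each part shows that the constant in the other is best possible.

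The original proof of (a) rests on the homotopy types of the Vietoris--Rips complexes of the circle~\cite{AA}.
Crabb replaced it with a few lines that use only the intermediate value theorem.
We reproduce his argument and do not improve on it.

Most of the work in Crabb's proof of Theorem~\ref{thm:main} lies in (b), and this is the part we simplify.
Both \cite[Section~4]{ABF} and its condensed version \cite[Example~2.3]{Crabb} reduce to $2k+1$ points by Carath\'eodory's theorem, solve for the linear dependence among their images, study the signs of its coefficients, and extract two distant points.
We need none of these steps.
Instead we write down a separating functional, namely $\prod_i\sin(v_i-t)$, with one root $v_i$ in each gap between $X$ and its antipode along a half circle.
These gaps are longer than $\frac{\pi}{2k+1}$ and their number is odd, so there are at most $2k-1$ factors.

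\subsection*{Maps from higher-dimensional spheres.}

Let $n\ge1$ and $k\ge0$, and let $r_n=\arccos(-\frac1{n+1})$ be the distance between two vertices of a regular $(n+1)$-simplex inscribed in $S^n$.

\begin{theorem}[{\cite[Theorem~2]{ABF}}]\label{thm:odd}
For every odd continuous $f\colon S^{2n-1}\to\R^{2kn+2n-1}$, some $X\subseteq S^{2n-1}$ satisfies $\diam(X)\le\frac{2\pi k}{2k+1}$ and $\vec0\in\conv(f(X))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{ABF}}]\label{thm:simplex}
For every odd continuous $f\colon S^n\to\R^{n+2}$, some $X\subseteq S^n$ satisfies $\diam(X)\le r_n$ and $\vec0\in\conv(f(X))$.
The constant $r_n$ is best possible.
\end{theorem}

In \cite{ABF} both theorems come from the connectivity of Vietoris--Rips complexes or thickenings.
Theorem~\ref{thm:odd} is the classical Borsuk--Ulam theorem when $k=0$, and it is Theorem~\ref{thm:main}(a) when $n=1$.
We show that all other cases follow from a dimension count, which does not even use continuity.
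Crabb proved a stronger form of Theorem~\ref{thm:simplex} with Stiefel--Whitney classes~\cite[Theorem~3.1]{Crabb}.
For the theorem as stated, we show that the intermediate value theorem suffices.

\subsection*{Positive trigonometric polynomials.}

By a \emph{raked polynomial} we mean a real linear combination of the functions $\cos jt$ and $\sin jt$ with $j$ odd.
Our product of sines makes the next theorem explicit.

\begin{theorem}[{\cite[Theorem~4]{ABF}}]\label{thm:trig}
Let $k\ge1$.
On every subset of $S^1$ of diameter less than $\frac{2\pi k}{2k+1}$, some raked polynomial of degree $2k-1$ is positive.
This fails for some subset of diameter $\frac{2\pi k}{2k+1}$.
\end{theorem}

\subsection*{Homotopy types of metric thickenings.}

The \emph{metric thickening} $\vrm{S^1}{r}$ consists of the probability measures on $S^1$ whose support is finite and has diameter at most $r$.
It carries the $1$-Wasserstein metric~\cite{AAF}.
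The following statement was conjectured in~\cite{ABF}, proved there for $r\le\frac{2\pi}3$, and proved in general by Moy.

\begin{theorem}[\cite{Moy}]\label{thm:thick}
If $k\ge1$ and $\frac{2\pi(k-1)}{2k-1}\le r<\frac{2\pi k}{2k+1}$, then $\vrm{S^1}{r}\simeq S^{2k-1}$.
\end{theorem}

The argument in~\cite{ABF} needs the faces of the orbitope $\conv(\sm_4(S^1))$.
Moy establishes homotopy extension properties and passes through a sequence of quotients to a CW complex.
We keep his filtration, and replace those steps with a cover by two open sets.
This occupies Section~\ref{sec:thick}, which is not needed for Theorems~\ref{thm:main}--\ref{thm:trig}.

\section{Preliminaries and related work}

\subsection*{Spheres and odd maps}

The unit sphere $S^n\subseteq\R^{n+1}$ carries the metric $d(x,y)=\arccos\langle x,y\rangle$, so that $d(x,-y)=\pi-d(x,y)$.
A map $f$ is \emph{odd} if $f(-x)=-f(x)$.
We write the circle as $\R/2\pi\Z$, where the antipode of $t$ is $t+\pi$.
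Note that $\frac{2\pi k}{2k+1}=\pi-\frac{\pi}{2k+1}$.

\subsection*{Raked polynomials}

A trigonometric polynomial $p$ is raked exactly when $p(t+\pi)=-p(t)$.
The raked polynomials of degree at most $2k-1$ are the functions $\langle z,\sm_{2k}(t)\rangle$ with $z\in\R^{2k}$.

\subsection*{Measures and gluing}

Section~\ref{sec:thick} uses three standard facts.
Wasserstein convergence of probability measures on $S^1$ is the same as weak convergence~\cite[Theorem~7.12]{Villani}.
A metric space covered by two open sets $U$ and $W$ is homotopy equivalent to the double mapping cylinder of $U\leftarrow U\cap W\to W$~\cite[Proposition~4G.2]{Hatcher}.
A map between two diagrams of this shape that consists of homotopy equivalences induces a homotopy equivalence of their double mapping cylinders~\cite[Proposition~4G.1]{Hatcher}.

\subsection*{Sources of the ideas}

Matching a sign pattern by a product of sines is a classical device from the theory of Chebyshev systems~\cite{KS}, familiar from proofs of the Sturm--Hurwitz theorem.
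Such products also occur in \cite[Section~5.3]{ABF}, where they separate cones in $\R^4$.
The red and blue coloring in Section~\ref{sec:signs}, with the parity of the number of runs and the bound on that number, appears for finite sets in \cite[Section~3]{Moy}.
To our knowledge, these ideas have not previously been combined to prove Theorem~\ref{thm:main}(b).

Lemma~\ref{lem:flip} and the use of a determinant come from \cite[Section~2]{Crabb}.
Diameter bounds from packings of lines are developed in \cite{ABF2} and \cite[Example~2.6]{Crabb}, which give better bounds than Theorem~\ref{thm:odd} when $n\ge2$ and $k$ is large.
Our contribution to that theorem is one packing that covers all $n\ge2$ and $k\ge1$.
For odd $n$, our proof of Theorem~\ref{thm:simplex} is a case of \cite[Lemma~2.5]{Crabb}.
The rotation we use for even $n$ appears, for another purpose, in \cite[Section~2.2]{LMW}.

In Section~\ref{sec:thick}, the filtration, the convergence of clusters, and the deformation onto regular polygons follow Moy~\cite{Moy}.
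Joins appear as models for thickenings in \cite[Theorem~5.4]{AAF} and \cite{ALMSD}.

\section{Diameter bounds from linear dependence}\label{sec:dep}

Oddness turns a linear dependence into a convex one.

\begin{lemma}\label{lem:flip}
Let $f\colon S^n\to\R^N$ be odd and let $0<\delta\le\pi$.
Suppose that $x_1,\ldots,x_m\in S^n$ satisfy $|\langle x_i,x_j\rangle|\le\cos\delta$ for $i\ne j$, and that $f(x_1),\ldots,f(x_m)$ are linearly dependent.
Then $\vec0\in\conv(f(X))$ for some $X$ with $\diam(X)\le\pi-\delta$.
\end{lemma}

\begin{proof}
Write $\sum_ic_if(x_i)=\vec0$ with $\sum_i|c_i|=1$, and choose $\varepsilon_i=\pm1$ with $c_i=\varepsilon_i|c_i|$.
Then $\sum_i|c_i|f(\varepsilon_ix_i)=\vec0$, and $\langle\varepsilon_ix_i,\varepsilon_jx_j\rangle\ge\cos(\pi-\delta)$ for $i\ne j$.
Take $X=\{\varepsilon_1x_1,\ldots,\varepsilon_mx_m\}$.
\end{proof}

\begin{re-main-a}
For every odd continuous $f\colon S^1\to\R^{2k+1}$, some $X\subseteq S^1$ satisfies $\diam(X)\le\frac{2\pi k}{2k+1}$ and $\vec0\in\conv(f(X))$.
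\end{re-main-a}

\begin{proof}[Proof (Crabb)]
Let $\delta=\frac{\pi}{2k+1}$ and $D(t)=\det\bigl(f(t),f(t+\delta),\ldots,f(t+2k\delta)\bigr)$.
The number of columns is odd, so $D(\pi)=-D(0)$, and $D$ vanishes at some $t$.
Apply Lemma~\ref{lem:flip} to $t,t+\delta,\ldots,t+2k\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For $k=0$ the claim is that an odd continuous map $S^{2n-1}\to\R^{2n-1}$ has a zero.
This is the classical Borsuk--Ulam theorem~\cite[Theorem~2.1.1]{Matousek}, which \cite{ABF} also cites for this case.
The case $n=1$ was just proved.

Let $n\ge2$ and $m=2k+1\ge3$.
Identify $\R^{2n}$ with $\{z\in\C^{n+1}\mid\sum_jz_j=0\}$, equipped with the real part of the Hermitian product, and consider the unit vectors
\[e^{ia\pi/m}\,\frac{\mathbf e_j-\mathbf e_l}{\sqrt2},\qquad a=0,\ldots,m-1,\quad 0\le j<l\le n.\]
The inner product of two of them has absolute value at most $\cos\frac\pi m$ if they share the pair $(j,l)$, and at most $\frac12\le\cos\frac\pi m$ otherwise.
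Their number is $\frac{mn(n+1)}2\ge\frac{3mn}2\ge(m+1)n=2kn+2n$.
Their images in $\R^{2kn+2n-1}$ are therefore dependent, and Lemma~\ref{lem:flip} applies with $\delta=\frac\pi m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $v_0,\ldots,v_{n+1}$ be the vertices of a regular inscribed simplex, and put
\[D(g)=\det\bigl(f(gv_0),\ldots,f(gv_{n+1})\bigr)\qquad\text{for }g\in\mathrm{SO}(n+1).\]
Let $\tau$ be the reflection that exchanges $v_0$ and $v_1$ and fixes the other vertices.
Set $h=-I$ if $n$ is odd and $h=-\tau$ if $n$ is even.
In both cases $\det h=1$ and $D(h)=-D(I)$.
As $\mathrm{SO}(n+1)$ is connected, $D$ vanishes at some $g$.
Apply Lemma~\ref{lem:flip} to the points $gv_i$ with $\delta=\pi-r_n$, so that $\cos\delta=\frac1{n+1}$.

Optimality is the usual Jung estimate for the inclusion $S^n\subseteq\R^{n+1}\subseteq\R^{n+2}$.
If $\vec0\in\conv(X)$, then Carath\'eodory's theorem gives a convex combination $\vec0=\sum_{i=0}^{n+1}\lambda_ix_i$ of points of $X$, say with $\frac1{n+2}\le\lambda_0<1$.
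If $\diam(X)<r_n$, then taking the inner product with $x_0$ gives $0>\lambda_0-\frac{1-\lambda_0}{n+1}\ge0$, a contradiction.
\end{proof}

\section{Sign changes and the symmetric moment curve}\label{sec:signs}

Let $X\subseteq S^1$ be nonempty and closed, with $\diam(X)\le\pi-\delta$ for some $\delta>0$.
Color $X$ blue and $X+\pi$ red.
Points of different colors are then at least $\delta$ apart.
A \emph{switch} is an open arc that contains no colored point and has one endpoint of each color.
Every closed arc that contains both colors contains a switch, bounded by a blue and a red point that are closest along the arc.
The switches are disjoint, have length at least $\delta$, and come in antipodal pairs.
Hence the number $q(X)$ of these pairs satisfies
\begin{equation}\label{eq:count}
q(X)\le\pi/\delta.
\end{equation}

\begin{lemma}\label{lem:sines}
The number $q=q(X)$ is odd, and some raked polynomial of degree $q$ is positive on $X$.
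\end{lemma}

\begin{proof}
Rotate so that $0\in X$.
Choose points $v_1,\ldots,v_q$, one in each switch in $(0,\pi)$, and put
\[p(t)=\prod_{i=1}^q\sin(v_i-t).\]
As $t$ runs from $0$ to $\pi$, the color starts blue and changes exactly across the switches, while $p$ starts positive and changes sign exactly at the $v_i$.
So on $[0,\pi]$ the function $p$ is positive at blue points and negative at red points.
Since $\pi$ is red, $q$ is odd.
Thus $p(t+\pi)=-p(t)$, so $p$ is raked and is also positive at the blue points of $[\pi,2\pi]$.
\end{proof}

\begin{re-main-b}
If $X\subseteq S^1$ and $\diam(X)<\frac{2\pi k}{2k+1}$, then $\vec0\notin\conv(\sm_{2k}(X))$.
\end{re-main-b}

\begin{proof}
We may assume that $X$ is nonempty and closed.
Since $\delta=\pi-\diam(X)>\frac\pi{2k+1}$, the odd number $q(X)$ is at most $2k-1$ by~\eqref{eq:count}.
Lemma~\ref{lem:sines} therefore gives $z\in\R^{2k}$ with $\langle z,\sm_{2k}(t)\rangle>0$ for all $t\in X$.
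\end{proof}

This completes the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:trig}]
The polynomial $p$ just used is positive on $X$ and has odd degree $q\le2k-1$.
Multiplying it by $(2+\cos2t)^{(2k-1-q)/2}$ makes the degree exactly $2k-1$.
For the second claim, Theorem~\ref{thm:main}(a) gives a set $X$ with $\vec0\in\conv(\sm_{2k}(X))$, and its diameter is exactly $\frac{2\pi k}{2k+1}$ by (b).
No linear functional is positive on $\sm_{2k}(X)$.
\end{proof}

\section{Metric thickenings as joins of circles}\label{sec:thick}

Fix $0\le r<\pi$ and let $\delta=\pi-r$.
Let $X$ be a nonempty finite set of diameter at most $r$.
Its switches cut the colored points into $q(X)$ blue runs and $q(X)$ red runs, which alternate around the circle.
We call the blue runs the \emph{clusters} of $X$.
Distinct clusters are at least $2\delta$ apart.
Deleting points cannot split a cluster, so for nonempty $Y\subseteq X$ we have
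\begin{equation}\label{eq:subset}
q(Y)\le q(X),\text{ with equality only if each cluster of $X$ intersects $Y$ in a cluster of $Y$.}
\end{equation}

For odd $q\le\pi/\delta$, let $M_q\subseteq\vrm{S^1}{r}$ consist of the measures whose support has at most $q$ clusters.
Fix such a $q$, and let $U\subseteq M_q$ consist of those with exactly $q$.
Each $\mu\in U$ can be written as $\sum_{i=1}^qa_i\mu_i$, where $\mu_i$ is a probability measure on the $i$-th cluster.
Put $a(\mu)=\min_ia_i$ on $U$, and $a(\mu)=0$ on $M_q\setminus U$.

We will show that $M_q\simeq S^1*M_{q-2}$.
Where $a>0$, we move the clusters to the vertices of a regular polygon.
Where $a<\frac1q$, we remove mass $a$ from every cluster.

\subsection{Continuity of clusters}

\begin{lemma}\label{lem:cont}
Let $\mu^n\to\mu$ in $M_q$.
If $\mu\in U$, then $\mu^n\in U$ for large $n$, and the clusters can be numbered so that $a_i^n\to a_i$ and $\mu_i^n\to\mu_i$.
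If $\mu\notin U$, then $a(\mu^n)\to0$.
In particular, $a$ is continuous on $M_q$.
\end{lemma}

\begin{proof}
The mass of $\mu^n$ outside any fixed neighborhood of $\supp(\mu)$ tends to zero.

Let $\mu\in U$.
For each $x\in\supp(\mu)$, choose $x^n\in\supp(\mu^n)$ with $x^n\to x$.
For large $n$, these points and their antipodes have the same cyclic order as their limits.
By~\eqref{eq:subset}, $\mu^n\in U$, and $x^n,y^n$ share a cluster exactly when $x,y$ do.
For large $n$, every atom of $\mu^n$ within $\delta/2$ of $x$ lies in the cluster of $x^n$.
So, up to a mass tending to zero, $a_i^n\mu_i^n$ is the restriction of $\mu^n$ to the $\delta/2$-neighborhood of $\supp(\mu_i)$.
This restriction converges to $a_i\mu_i$.

Now suppose that $a(\mu^n)$ is bounded away from zero along a subsequence.
Then we can choose a point in each of the $q$ clusters whose distance to $\supp(\mu)$ tends to zero.
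Along a further subsequence, these points converge to points of $\supp(\mu)$.
They alternate with their antipodes, with gaps of at least $\delta$, and hence so do their limits.
Thus $\mu\in U$ by~\eqref{eq:subset}.
\end{proof}

\subsection{Deformation onto regular polygons}

For $\theta\in S^1$, let $P_\theta=\{x\in S^1\mid qx=\theta\}$.
This regular $q$-gon has $q$ clusters and diameter $\pi-\frac\pi q\le r$.
Let $R\subseteq U$ consist of the measures whose support equals some $P_\theta$.

\begin{lemma}\label{lem:polygon}
There is a deformation retraction of $U$ onto $R$ that preserves $a$.
\end{lemma}

\begin{proof}
Write $q=2h+1$.
Lift the clusters of $\mu\in U$ to consecutive sets $C_i\subseteq\R$, $i\in\Z$, with $C_{i+q}=C_i+2\pi$.
Translation by $2\pi$ advances the sequence of all red and blue runs by $2q$ places, so translation by $\pi$ advances it by $q$ places.
Therefore
\begin{equation}\label{eq:linear}
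y+\delta\le x+\pi\le z-\delta\qquad\text{for all $i$ and all }x\in C_i,\ y\in C_{i+h},\ z\in C_{i+h+1}.
\end{equation}
Conversely, nonempty finite sets that satisfy $C_{i+q}=C_i+2\pi$ and~\eqref{eq:linear} are the lifted clusters of a set of diameter at most $r$.

Let $c_i$ be the center of mass of $C_i$, with the weights given by $\mu$.
Let $c$ be the average of the $q$-periodic sequence $c_i-\frac{2\pi i}q$, and put $p_i=c+\frac{2\pi i}q$.
The point $p_i$ assigned to $C_i$ does not depend on where the numbering starts.
The singletons $\{p_i\}$ satisfy~\eqref{eq:linear} because $\delta\le\frac\pi q$.
At time $s\in[0,1]$, move each atom $x\in C_i$ to $(1-s)x+sp_i$.
The inequalities~\eqref{eq:linear} are linear, so they hold at all times.
Hence this motion stays in $U$, preserves the cluster masses, fixes $R$, and ends in $R$.

It remains to check continuity.
By~\eqref{eq:linear}, each lifted cluster has diameter at most $\pi-\delta$.
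So the convergent measures $\mu_i^n$ of Lemma~\ref{lem:cont} eventually lift to one compact interval of length less than $2\pi$.
Their lifts therefore converge, and so do the points $c_i$ and $p_i$ and the moved measures.
\end{proof}

For $\mu\in U$, let $P_{\theta(\mu)}$ be the polygon at which this motion ends.
The map $\theta\colon U\to S^1$ is continuous, since $\theta(\mu)=qc$.
The space $R$ deformation retracts linearly onto the circle of uniform measures $u_\theta$ on the polygons $P_\theta$.
Hence $\theta$ is a homotopy equivalence.

\subsection{Removal of the lightest cluster}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
The hypothesis says that $2k-1\le\pi/\delta<2k+1$.
By~\eqref{eq:count} and Lemma~\ref{lem:sines}, we have $\vrm{S^1}{r}=M_{2k-1}$.
We prove by induction that $M_q\simeq S^q$ for all odd $q\le\pi/\delta$.
For $q=1$ we have $M_1=U\simeq S^1$.
Let $q\ge3$ and assume $M_{q-2}\simeq S^{q-2}$.

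By Lemma~\ref{lem:sines}, the vector $\int\sm_{q-1}\,d\nu$ is nonzero for each $\nu\in M_{q-2}$.
Normalizing it gives a continuous map $\sigma\colon M_{q-2}\to S^{q-2}$.
The frequencies $\pm1,\pm3,\ldots,\pm(q-2)$ are exactly the nonzero residues modulo $q$.
By discrete Fourier inversion, real weights $w_x$ satisfy $\sum_{x\in P_\theta}w_x\sm_{q-1}(x)=\vec0$ if and only if they are all equal.
So $\sm_{q-1}(P_\theta)$ is the vertex set of a $(q-1)$-simplex with barycenter $\vec0$.
Let $B_\theta\subseteq M_{q-2}$ consist of the probability measures supported on proper subsets of $P_\theta$.
Then $\sigma$ maps $B_\theta$ homeomorphically onto $S^{q-2}$.
In particular, $\sigma$ has a section.
Since $M_{q-2}\simeq S^{q-2}$, it has degree $\pm1$ and is a homotopy equivalence.

The open sets $U=\{a>0\}$ and $W=\{a<\frac1q\}$ cover $M_q$.
Define $\rho\colon W\to M_{q-2}$ to be the identity on $M_{q-2}$, and put
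\[\rho(\mu)=\frac{\mu-a(\mu)\sum_i\mu_i}{1-q\,a(\mu)}\qquad\text{for }\mu\in U\cap W.\]
This measure omits a cluster of $\mu$, so it lies in $M_{q-2}$ by~\eqref{eq:subset} and parity.
Lemma~\ref{lem:cont} shows that $\rho$ is continuous; at points of $M_{q-2}$, use that the subtracted mass $q\,a$ tends to zero.
Along the segment from $\mu$ to $\rho(\mu)$, the support does not grow and the lightest cluster loses mass.
The segment thus stays in $W$, and $\rho$ is a homotopy equivalence.

We obtain a commutative diagram, with inclusions above and projections below:
\[
\begin{CD}
U @<<< U\cap W @>>> W\\
@V{\theta}VV @VV{(\theta,\,\sigma\rho)}V @VV{\sigma\rho}V\\
S^1 @<<< S^1\times S^{q-2} @>>> S^{q-2}.
\end{CD}
\]
The outer vertical maps are homotopy equivalences.
For the middle one, note that $U\cap W$ deformation retracts onto $R\cap W$ by Lemma~\ref{lem:polygon}.
Each $\mu\in R\cap W$ is uniquely of the form $su_\theta+(1-s)\nu$ with $0<s<1$ and $\nu\in B_\theta$, namely with $s=q\,a(\mu)$, $\theta=\theta(\mu)$, and $\nu=\rho(\mu)$.
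Hence $R\cap W\cong(0,1)\times E$, where $E=\{(\theta,\nu)\mid\nu\in B_\theta\}$ is compact.
The continuous bijection $(\theta,\nu)\mapsto(\theta,\sigma(\nu))$ from $E$ to $S^1\times S^{q-2}$ is a homeomorphism.
So the middle map is a homotopy equivalence too.

It follows that $M_q$ is homotopy equivalent to the double mapping cylinder of the bottom row, which is the join $S^1*S^{q-2}\cong S^q$.
\end{proof}

\section{Conclusion}

Both halves of the main theorem come from fitting gaps into a half circle.
There is room for $2k+1$ gaps of length $\frac\pi{2k+1}$, and rotating them makes a determinant vanish.
There is no room for $2k+1$ longer gaps, so a product of at most $2k-1$ sines separates any set of smaller diameter from its antipode.
The same count governs the metric thickenings: each time another odd regular polygon fits within the diameter bound, the homotopy type is joined with one more circle.

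\end{document}
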